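\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\sad}{\mathrm{sa}_d}
\newcommand{\rmin}{r_{\min}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Sharp conditions for asymptotic normality of orthogonal series estimators of the pair correlation function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orthogonal series and kernel estimators of the pair correlation function are weighted sums over pairs of points, and their weights become unbounded as the smoothing is reduced. The central limit theorem of Jalilian, Guan and Waagepetersen covers bounded weights only. We find the asymptotic distribution for arbitrary square integrable weights and show that, for non-degenerate sums, a Lindeberg condition is necessary and sufficient for normality. In particular, the series estimator with $K_n\to\infty$ terms on a window $W_n$ is asymptotically normal if and only if $K_n/|W_n|\to0$, with an explicit variance. We also determine the mixing rate that is needed. For stationary processes in $\RR^d$ with bounded joint intensities up to order $2p$ and strong mixing rate $m^{-d-\varepsilon}$, the results hold when $\varepsilon>3d/(2p-4)$ and can fail at equality. The usual requirement, even for bounded weights, is $\varepsilon>4d/(2p-4)$.
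\end{abstract}

\section{Introduction}\label{sec:intro}

\citet{JGW}, referred to below as JGW, estimate the pair correlation function of a spatial point process by an orthogonal series with $K_n$ terms. Their main theorem states that weighted sums over pairs of points are asymptotically normal when the weights are uniformly bounded. Consistency of the series estimator, however, requires $K_n\to\infty$, and then the weights are unbounded. JGW rescale the weights and assume a lower bound on the variance of the rescaled sum. As we show in Section~\ref{sec:appl}, under weak dependence this lower bound fails whenever $K_n\to\infty$.

The same obstacle affects the general limit theorems for point processes, such as those of \citet{WG09}, \citet{BW19}, \citet{BYY19} and \citet{CXY26}. They need uniformly bounded moments of an order above two for the local contributions, and for a standardized smoothing estimator these moments diverge. For kernel estimators, \citet{HK14} prove normality for stationary Brillinger mixing processes, which involves cumulants of all orders; see also \citet{BL16}. \citet{Xu20} study different estimators, defined by estimating equations, for replicated patterns. In the related problem of density estimation from a lattice field, \citet{EM11} allows all bandwidths compatible with consistency, provided the mixing coefficients are summable against $m^{2d-1}$.

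In this paper we approximate the characteristic function of a pair sum uniformly over all weights in the unit ball of $L^2$. The process may be inhomogeneous, and only finitely many joint intensities need be bounded. From this we obtain a necessary and sufficient condition for normality, and the whole range of $K_n$ for the series estimator, with no assumption on its variance. A new covariance inequality lowers the required mixing rate for stationary processes and their thinnings. A Cox process shows that our rates cannot be lowered further, and also that the theorem of JGW needs a relation between its mixing and moment conditions.

The proofs are in the supplementary material at the end. They use the differential equation method of \citet{Ti80} and \citet{Bo82}, the Poisson approximation argument of \citet{Ch75}, and the telescoping by distance of \citet{De98}. The covariance inequality adds up distant translates of two variables, a device we take from the work of \citet{Br93} on random fields.

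\section{Background}\label{sec:background}

\subsection{Spatial point processes}

Let $X$ be a locally finite random subset of $\RR^d$, $d\ge1$, with counts $N(B)$, intensity $\rho$ and joint intensities $\rho^{(k)}$. Put $g^{(k)}(u_1,\ldots,u_k)=\rho^{(k)}(u_1,\ldots,u_k)/\prod_i\rho(u_i)$. We take the pair correlation function $g=g^{(2)}$ to depend on distance only. No invariance is imposed on $g^{(k)}$ for $k>2$.

Let $\F(B)$ be the $\sigma$-field generated by $X\cap B$ and let $\D(B_1,B_2)$ be the distance between two sets in the maximum norm. The mixing coefficient used by JGW is
\[
\alpha_X(m;a,\infty)=\sup|\pr(E_1\cap E_2)-\pr(E_1)\pr(E_2)|,
\]
where the supremum is over $E_i\in\F(B_i)$ and Borel sets with volume $|B_1|\le a$ and $\D(B_1,B_2)\ge m$. We also use a local version. Divide $\RR^d$ into a grid of cubes of side $s$, called cells, and let $\alpha(m)$ be the same supremum with $B_1$ ranging over unions of at most four cells. Thus $\alpha(m)\le\alpha_X(m;4s^d,\infty)$.

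\subsection{Orthogonal series estimation}

The process is observed in $W_n=nW_1$, where $W_1$ is a rectangle centred at the origin. Fix $\rmin\ge0$ and $R>0$. By a \emph{weight} we mean an even function $f\in L^2(\RR^d)$ that vanishes unless $\rmin<\|h\|<\rmin+R$. Put $e_n(h)=|W_n\cap(W_n-h)|/|W_n|$. We take $n$ so large that $e_n\ge1/2$ on this annulus, and study
\[
S_n(f)=\frac{1}{\sad|W_n|}\sum_{u,v\in X\cap W_n}^{\neq}\frac{f(v-u)}{\rho(u)\rho(v)e_n(v-u)},
\]
where $\sad$ is the area of the unit sphere.

Let $\{\phi_k\}$ be an orthonormal basis on $(0,R)$ for the measure $w(y)\dd y$, and let $\theta_k$ be the coefficients of $g(\rmin+\cdot)$. JGW estimate $\theta_k$ without bias by $\hat\theta_{k,n}=S_n(f)$ with $f(h)=(\phi_kw)(\|h\|-\rmin)/\|h\|^{d-1}$, and they estimate $g$ by
\[
\hat g_{o,n}(r)=\sum_{k=1}^{K_n}b_k\hat\theta_{k,n}\phi_k(r-\rmin).
\]
The smoothing coefficients $b_k=b_{k,n}$ vanish for $k>K_n$. The \emph{simple scheme} is $b_k=\I(k\le K_n)$. The cosine basis has $w=1$, $\phi_1=R^{-1/2}$ and $\phi_k(y)=(2/R)^{1/2}\cos\{(k-1)\pi y/R\}$ for $k\ge2$. The Fourier--Bessel basis has $w(y)=y^{d-1}$ and $\phi_k(y)=2^{1/2}y^{-\nu}J_\nu(z_ky/R)/\{RJ_{\nu+1}(z_k)\}$, where $\nu=(d-2)/2$ and $z_k$ is the $k$th positive zero of $J_\nu$.

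\section{Asymptotic distribution of pair sums}\label{sec:asymp}

\subsection{Setting}

Fix an integer $p\ge3$ and put $\gamma=dp/(p-2)$. We always assume the following.
\begin{itemize}
\item[A1] The intensity $\rho$ is bounded above and bounded away from zero.
\item[A2] The functions $g^{(2)},\ldots,g^{(2p)}$ are bounded.
\end{itemize}
These are conditions V1 and N2 of JGW, with $p=2+\lceil\eta\rceil$ in their notation. In addition we need \emph{one} of two mixing conditions.
\begin{itemize}
\item[M1] For some cell side $s>0$, $\sum_{m\ge1}m^{\gamma-1}\alpha(m)<\infty$.
\item[M2] $X$ is an independent thinning of a stationary process $X^*$, and $\alpha_{X^*}(m;a,\infty)=O(m^{-d-\varepsilon})$ for some $a>0$ and $\varepsilon>3d/(2p-4)$.
\end{itemize}
In M2 the retention probability may depend on location, and $X=X^*$ is allowed.

Condition N1 of JGW has the form $\alpha_X(m;a,\infty)=O(m^{-d-\varepsilon})$. It implies M1 when $\varepsilon>2d/(p-2)$, which is the relation between mixing and moments in \citet{BW19}. Condition M1 is of the type found by \citet{DMR94} and \citet{De98} for a fixed stationary sequence or field with $p$ moments. Condition M2 permits a slower decay. For $d=2$ and $p=3$, for instance, it needs an exponent above $5$ rather than above $6$.

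Write $Z_n(f)=|W_n|^{1/2}S_n(f)=\sum_\sigma\xi(\sigma)$, where $\sigma=\{u,v\}$ runs over unordered pairs of points of $X$ and
\[
\xi(\sigma)=\frac{2f(v-u)\I(u,v\in W_n)}{\sad|W_n|^{1/2}\rho(u)\rho(v)e_n(v-u)}.
\]
Let $\tau_n^2(f)=\var Z_n(f)$. For $A\subset\RR\setminus\{0\}$, let $\Pi_n(A)$ be the expected number of pairs with $\xi(\sigma)\in A$. The diagonal part of the variance is
\begin{equation}\label{eq:v}
v_n(f)=\int x^2\Pi_n(\dd x)=\frac{2}{\sad^2}\int\frac{f(h)^2g(\|h\|)}{|W_n|e_n(h)^2}\int_{W_n\cap(W_n-h)}\frac{\dd u}{\rho(u)\rho(u+h)}\,\dd h,
\end{equation}
and $\hat v_n=\sum_\sigma\xi(\sigma)^2$ is an unbiased estimator of it.

\subsection{Asymptotic normality}

The first result assumes neither a bound on the values of $f$ nor a lower bound on the variance.

\begin{theorem}\label{thm:main}
Assume A1, A2, and M1 or M2.
\begin{itemize}
\item[(a)] There is a constant $C$ with $\tau_n^2(f)\le C\|f\|_2^2$ for all $n$ and all weights $f$. If $\|f_n\|_1=o(\|f_n\|_2)$, then $\tau_n^2(f_n)=v_n(f_n)+o(\|f_n\|_2^2)$.
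\item[(b)] For each $t\in\RR$, uniformly over weights with $\|f\|_2\le1$,
\[
E\ee^{\ii t\{Z_n(f)-EZ_n(f)\}}=\exp\Big\{-\frac{t^2\tau_n^2(f)}2+\int\Big(\ee^{\ii tx}-1-\ii tx+\frac{t^2x^2}2\Big)\Pi_n(\dd x)\Big\}+o(1).
\]
\end{itemize}
\end{theorem}

For a sequence of non-zero weights $f_n$, write $S_n=S_n(f_n)$ and $\tau_n=\tau_n(f_n)$, and consider two conditions.
\begin{itemize}
\item[L1] $\liminf_n\tau_n/\|f_n\|_2>0$.
\item[L2] For every $\epsilon>0$, $\ \tau_n^{-2}\int f_n(h)^2\,\I\{|f_n(h)|>\epsilon\tau_n|W_n|^{1/2}\}\,g(\|h\|)\dd h\to0$.
\end{itemize}
JGW assume that $\liminf\tau_n>0$ and $\sup_n\|f_n\|_\infty<\infty$, their N3 and N4. These imply both L1 and L2. For smoothing estimators, L1 will follow from Theorem~\ref{thm:main}(a).

\begin{theorem}\label{thm:clt}
Assume A1, A2, L1, and M1 or M2. Then
\begin{equation}\label{eq:clt}
\tau_n^{-1}|W_n|^{1/2}\{S_n-E(S_n)\}\stackrel{D}{\longrightarrow}N(0,1)
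\end{equation}
if and only if L2 holds. If L2 holds and $\|f_n\|_1=o(\|f_n\|_2)$, then $\tau_n^2$ may be replaced by $\hat v_n$ in \eqref{eq:clt}. In that case $\rho$ may also be replaced in $S_n$ and $\hat v_n$, with the centring unchanged, by any estimator satisfying
\begin{equation}\label{eq:rhohat}
\sup_{u\in W_n}|\hat\rho_n(u)/\rho(u)-1|=O_P(|W_n|^{-1/2}).
\end{equation}
\end{theorem}

Both theorems are proved in Section~\ref{sec:proofmain}.

\section{Application to $\hat\theta_{k,n}$ and $\hat g_{o,n}$}\label{sec:appl}

Fix $r\in(\rmin,\rmin+R)$ and put $x=r-\rmin$. We use the following conditions.
\begin{itemize}
\item[B1] The basis is the Fourier--Bessel basis, or the cosine basis with $\rmin>0$ or $d=1$.
\item[B2] The $b_k$ are non-random, $\sum_k|b_k-b_{k+1}|$ is bounded in $n$, and $\beta_n=\sum_kb_k^2\to\infty$.
\item[B3] The function $g$ is continuous and positive at $r$.
\end{itemize}
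Condition B2 holds if the $b_k$ decrease in $k$ and each tends to one, so it covers the simple and the Wahba schemes of JGW. Under B1 the weight of $\hat\theta_{k,n}$ is a fixed function in $L^2$. Hence $\hat\theta_{k,n}$ is asymptotically normal whenever L1 holds.

For $\hat g_{o,n}(r)$, put $\psi_k=\phi_kw^{1/2}$ and $\varphi_n(y)=\sum_kb_k\psi_k(x)\psi_k(y)$. The weight is
\[
f_n(h)=\varphi_n(y)\{w(y)/w(x)\}^{1/2}/\|h\|^{d-1},\qquad y=\|h\|-\rmin.
\]
For both bases there are constants $c_1,c_2$, and signs depending only on $k$, such that
\[
\psi_k(y)=\pm(2/R)^{1/2}\cos\{(k+c_1)\pi y/R-c_2\}+O(1/k)
\]
uniformly on compact subsets of $(0,R)$. In the Bessel case this follows from $J_\nu(z)=\{2/(\pi z)\}^{1/2}\{\cos(z-\nu\pi/2-\pi/4)+O(1/z)\}$ and $z_k=(k+\nu/2-1/4)\pi+O(1/k)$ \citep{Wa44}. Summation by parts gives
\begin{equation}\label{eq:abel}
\Big|\sum_kb_k\ee^{\ii kt}\Big|+\Big|\sum_kb_k^2\ee^{\ii kt}\Big|\le C/|\sin(t/2)|.
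\end{equation}
Also $\sum_k|b_k|/k\le C(1+\log m)+(\beta_n/m)^{1/2}$ for every integer $m\ge1$, so this sum is $o(\beta_n^{1/2})$. Now multiply out the cosines in $\varphi_n$. By \eqref{eq:abel}, the terms in $x+y$ add up to $O(1)$, and deleting $c_1$ from the terms in $y-x$ changes their sum by $O(1)$. Therefore
\begin{equation}\label{eq:kernel}
\varphi_n(y)=R^{-1}\sum_kb_k\cos\{k\pi(y-x)/R\}+o(\beta_n^{1/2})
\end{equation}
uniformly on compact subsets of $(0,R)$.

The square of the leading term has integral $\beta_n/R$ over $|y-x|\le R$. For fixed $\delta>0$, only $O(1)$ of this comes from $|y-x|>\delta$. On the other hand, Parseval's identity and \eqref{eq:abel} give $\int_0^R\varphi_n^2=\sum_kb_k^2\psi_k(x)^2\sim\beta_n/R$. So the integral of $\varphi_n^2$ over $|y-x|>\delta$ is $o(\beta_n)$. Since $w(y)/(y+\rmin)^{d-1}$ is bounded under B1,
\begin{equation}\label{eq:conc}
\|f_n\|_2^2\sim\frac{\sad\beta_n}{Rr^{d-1}},\qquad\int_{|\|h\|-r|>\delta}f_n(h)^2\dd h=o(\beta_n)\quad(\delta>0).
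\end{equation}
The Cauchy--Schwarz inequality now gives $\|f_n\|_1=o(\|f_n\|_2)$. By Theorem~\ref{thm:main}(a), \eqref{eq:v} and B3, we have $\tau_n^2\sim v_n(f_n)\asymp\beta_n$, and so L1 holds.

For $y$ in a compact subset of $(0,R)$ we have $|f_n|\le C\sum_k|b_k|\le C(K_n\beta_n)^{1/2}$. Together with \eqref{eq:conc} this proves L2 when $K_n/|W_n|\to0$. The argument applies equally to linear combinations of the weights for distinct lags, and by \eqref{eq:conc} their cross terms in \eqref{eq:v} are negligible. Conversely, for the simple scheme \eqref{eq:kernel} gives $f_n\ge cK_n$ on the shell $|\|h\|-r|\le R/(4K_n)$, for some $c>0$. This shell carries a fixed fraction of $\int f_n^2g$, so L2 fails unless $K_n/|W_n|\to0$.

Finally, take the simple scheme with constant $\rho$ and $K_n/|W_n|\to\lambda\in(0,\infty)$. Put $\mu=\sad Rr^{d-1}\rho^2/(2\lambda)$ and $\operatorname{sinc}z=\sin(\pi z)/(\pi z)$. We apply Theorem~\ref{thm:main} to $f=f_n/|W_n|^{1/2}$, which has bounded norm and satisfies $Z_n(f)=\hat g_{o,n}(r)$. By part (a), the exponent in part (b) is $\int(\ee^{\ii tu}-1-\ii tu)\Pi_n(\dd u)+o(1)$. Substitute $\|h\|=r+Rz/K_n$. Uniformly for bounded $z$, the expected number of pairs per unit of $z$ tends to $\mu g(r)$, and $\xi\to\mu^{-1}\operatorname{sinc}z$ by \eqref{eq:kernel}. By \eqref{eq:abel}--\eqref{eq:conc}, the range $|z|>z_0$ contributes $O(1/z_0)+o(1)$. We have proved the following.

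\begin{corollary}\label{cor:series}
Assume A1, A2, B1--B3, and M1 or M2.
\begin{itemize}
\item[(a)] We have $|W_n|\var\{\hat g_{o,n}(r)\}\sim v_n(f_n)\asymp\beta_n$. If $\rho$ is constant, then
\[
\var\{\hat g_{o,n}(r)\}\sim\frac{2g(r)}{\sad Rr^{d-1}\rho^2}\,\frac{\beta_n}{|W_n|}.
\]
\item[(b)] If $K_n/|W_n|\to0$, then $\hat g_{o,n}(r)$ satisfies \eqref{eq:clt}, also with $\hat v_n$ in place of $\tau_n^2$ and with an intensity estimator satisfying \eqref{eq:rhohat}. The estimators at finitely many distinct lags satisfying B3 are asymptotically independent.
\item[(c)] For the simple scheme, \eqref{eq:clt} holds if and only if $K_n/|W_n|\to0$. If instead $K_n/|W_n|\to\lambda\in(0,\infty)$ and $\rho$ is constant, then $\hat g_{o,n}(r)-E\{\hat g_{o,n}(r)\}$ has a limit distribution with characteristic function
\[
\exp\Big\{\mu g(r)\int_\RR\big(\ee^{\ii t\mu^{-1}\operatorname{sinc}z}-1-\ii t\mu^{-1}\operatorname{sinc}z\big)\dd z\Big\}.
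\]
\end{itemize}
\end{corollary}

Part (b) yields confidence intervals for $g(r)$ when the bias is negligible. For example, with the cosine basis, the simple scheme and $g\in C^2[\rmin,\rmin+R]$, we have $\theta_k=O(k^{-2})$ and the bias is $O(1/K_n)$. Any $K_n$ with $|W_n|^{1/3}\ll K_n\ll|W_n|$ will then do.

Kernel estimators are covered too. Let $f_n(h)=k\{(r-\|h\|)/b\}/(br^{d-1})$, where $k\in L^2$ is a probability density with compact support and $b=b(n)\to0$. Under B3 we get $\|f_n\|_1=O(1)$ and $\tau_n^2\asymp\|f_n\|_2^2\asymp1/b$. Hence \eqref{eq:clt} holds if and only if $b|W_n|\to\infty$.

Corollary~2 of JGW assumes $\liminf K_n^{-2\omega}\tau_n^2>0$, where by their N5 the number $\omega>0$ satisfies $\sum_kb_k\phi_k(x)^2=O(K_n^\omega)$. For bounded $b_k\ge0$, Theorem~\ref{thm:main}(a) and Parseval's identity give $\tau_n^2=O(K_n^\omega)$. Under our conditions their assumption therefore forces $K_n$ to stay bounded.

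\section{Sharpness of the mixing conditions}\label{sec:sharp}

The next theorem, proved in Section~\ref{sec:proofsharp}, is a point process counterpart of the optimality examples of \citet{DMR94}.

\begin{theorem}\label{thm:sharp}
Let $d\ge1$ and $p\ge3$.
\begin{itemize}
\item[(a)] Let $\alpha_0(m)$ decrease to zero with $\sum_mm^{\gamma-1}\alpha_0(m)=\infty$. There is a stationary isotropic Cox process satisfying A1 and A2, with $\alpha(m)=O\{\alpha_0(m)\}$, such that $\tau_n^2(f)\to\infty$ when $f$ is the indicator of the annulus.
\item[(b)] There is a stationary isotropic Cox process satisfying A1 and A2, with
\[
\alpha(m)=O(m^{-\gamma}),\qquad\alpha_X(m;a,\infty)=O\big(m^{-d-3d/(2p-4)}\big)
\]
for all $s,a>0$, and a sequence $\ell_n\to\infty$, with the following property. If $\|f_n\|_\infty\le\ell_n$ and $|\int f_n|\ge1/\ell_n$ for large $n$, then L1 and L2 hold and $\tau_n\to\infty$, but \eqref{eq:clt} fails.
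\end{itemize}
\end{theorem}

Part (b) applies to every fixed bounded weight with $\int f\ne0$. It also applies to the cosine estimator with $\rmin>0$, the simple scheme and slowly growing $K_n$, for which $\int f_n=\sad$ and $\|f_n\|_\infty=O(K_n)$.

Theorem~1 of JGW is stated for arbitrary $\varepsilon,\eta>0$. Theorems~\ref{thm:clt} and~\ref{thm:sharp} show that \emph{it is valid for all stationary processes exactly when $\varepsilon\lceil\eta\rceil>3d/2$}. The example violates their summability condition V3, which that theorem does not assume. For an inhomogeneous process not covered by M2, we obtain the conclusion from their N1 when $\varepsilon\lceil\eta\rceil>2d$. For such processes we have not decided the range $3d/2<\varepsilon\lceil\eta\rceil\le2d$. Our results also do not treat a cut-off $K_n$ chosen from the data.

\section*{Supplementary material}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

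\section{Notation and moment bounds}

Put $V=|W_n|$, and write $f(\sigma)=f(v-u)$ for $\sigma=\{u,v\}$. Constants $C$ do not depend on $n$, on the weights, or on the block sizes and levels introduced below. For random variables, $\|\cdot\|_q$ is the $L^q$ norm. For complex variables we put $\cov(G,H)=E(GH)-E(G)E(H)$.

The proof of Theorem~\ref{thm:main} uses only that
\begin{equation}\label{eq:general}
\xi(\sigma)=V^{-1/2}c_n(\sigma)f(\sigma),
\end{equation}
where $c_n$ is non-random, uniformly bounded, and zero unless $\sigma\subset W_n$. Under M2 we choose $s$ with $4s^d\le a$. Thinning acts independently on disjoint sets, so $\alpha(m)\le\alpha_{X^*}(m;a,\infty)$. Thus $\alpha(m)\to0$ under either mixing condition.

A \emph{site} $j$ is an unordered pair of cells, possibly equal, that both meet $W_n$ and are at most $\rmin+R$ apart. Their union is $D_j$. Each pair $\sigma$ with $\xi(\sigma)\ne0$ belongs to the site formed by the cells of its two points, and we write $\sigma\in j$. For a set $J$ of sites, with $|J|$ elements, put
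\[
D_J=\bigcup_{j\in J}D_j,\qquad Z_J(f)=\sum_{j\in J}\sum_{\sigma\in j}\xi(\sigma),\qquad Y_J(f)=\sum_{j\in J}\sum_{\sigma\in j}|f(\sigma)|.
\]
We write $Z_j$ and $Y_j$ when $J=\{j\}$, and $Z(f)$ for the full sum.

Locate each site at a fixed point of $D_j$. For real $m\ge1$, an \emph{$m$-block} is the set of sites located in one cube of a grid of side $m$, provided this set is non-empty. An $m$-block $J$ is \emph{far} from $j$ if $\D(j,J):=\D(D_j,D_J)\ge m$, and \emph{near} $j$ otherwise. We use these elementary counts.
\begin{itemize}
\item There are at most $CV$ sites.
\item The blocks near $j$ contain at most $Cm^d$ sites in all, among them $j$.
\item For $t\ge m$, at most $C(t/m)^d$ blocks lie within distance $t$ of a given site, and at most $Ct^d$ sites lie within distance $t$ of a given block.
\item If some block is far from some site, then $m\le Cn$ and there are at most $CV/m^d$ blocks.
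\end{itemize}

\begin{lemma}\label{lem:mom}
For every site $j$, set of sites $J$ and $q=1,\ldots,p$,
\begin{gather}
\|Y_J(f)\|_q\le C\big(|J|\,\|f\|_1+|J|^{1/q}\|f\|_q\big),\label{eq:mom}\\
E\sum_{\sigma\in j}\ \sum_{j'\in J}\ \sum_{\sigma'\in j',\,\sigma'\ne\sigma}|f(\sigma)f'(\sigma')|\le C|J|\,\|f\|_1\|f'\|_1.\label{eq:near}
\end{gather}
\end{lemma}

\begin{proof}
Expand $Y_J^q$ and group the $q$-tuples of pairs according to which points coincide. Each pattern is a loopless multigraph with $q$ edges and at most $2q$ vertices. By Campbell's formula, A1 and A2, its contribution is at most $C$ times a product of Lebesgue integrals, one for each connected component.

In a component with $k$ edges, one vertex lies in $D_J$ and the others lie within a bounded distance of it. H\"older's inequality on this region, with one factor for each edge, bounds the integral by $C|J|\|f\|_k^k$. By log-convexity of norms, $|J|^{1/k}\|f\|_k\le\max(|J|\|f\|_1,|J|^{1/q}\|f\|_q)$. This gives \eqref{eq:mom}.

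In \eqref{eq:near}, disjoint pairs contribute at most $C|D_j||D_J|\|f\|_1\|f'\|_1$. Pairs with one common point contribute at most $C|D_j|\|f\|_1\|f'\|_1$.
\end{proof}

\section{A covariance inequality for stationary processes}

Let $Q_G(u)=\inf\{x\ge0:\pr(|G|>x)\le u\}$, so that $\int_0^1Q_G^q=E|G|^q$. \citet{Rio93} proved that if real variables $G$ and $H$ generate $\sigma$-fields with strong mixing coefficient at most $u_0$, then
\begin{equation}\label{eq:rio}
|\cov(G,H)|\le4\int_0^{u_0}Q_G(u)Q_H(u)\dd u.
\end{equation}
For variables in $L^p$ the right side is of order $u_0^{(2p-4)/(2p)}$. We improve this exponent for pair sums. The gain comes from the fact that a set of volume $a$ may consist of many thin pieces lying far apart.

\begin{lemma}\label{lem:tail}
If $\alpha_X(m;a,\infty)\to0$ for some $a>0$, then the tail $\sigma$-field $\bigcap_t\F(\{u:\|u\|>t\})$ is trivial.
\end{lemma}

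\begin{proof}
Let $T$ be a tail event of positive probability. By hypothesis it is independent of $\F(B)$ for every bounded $B$ with $|B|\le a$. Take a bounded Borel set $A$ and $q\in(0,1)$ with $q|A|<a$. Cut $A$ into small pieces, keep each piece independently with probability $q$, and let $B$ be the union of the pieces kept.

As the mesh tends to zero, $|B|\to q|A|$ in probability and $\pr\{N(B)=0\mid X\}\to(1-q)^{N(A)}$. Hence $E\{(1-q)^{N(A)}\mid T\}=E\{(1-q)^{N(A)}\}$. Generating functions that agree on an interval are equal, so $\pr\{N(A)=0\mid T\}=\pr\{N(A)=0\}$. Void probabilities determine the law of a simple point process. Conditioning on $T$ therefore does not change the law of $X$, and $\pr(T)=1$.
\end{proof}

\begin{lemma}\label{lem:cov}
Assume A1, A2 and M2. Let $G=\sum_{\sigma\in j}\psi(\sigma)$ with $\psi$ non-random and $|\psi|\le1$. Let $H$ be $\F(D')$-measurable, where $D'$ is bounded and $\D(D_j,D')\ge t>0$. For every $\delta\in(0,1/3)$,
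\[
|\cov(G,H)|\le C_\delta\|H\|_p\,\alpha_{X^*}(t;a,\infty)^{(2p-4)/(2p-1)-\delta}.
\]
\end{lemma}

\begin{proof}
Given $X^*$, the variables $G$ and $H$ are independent. Replacing them by their conditional expectations preserves the covariance and the form of $G$, and does not increase $\|H\|_p$. Thinning does not alter the $g^{(k)}$. So we may assume that $X=X^*$, that $G$ and $H$ are real with $\|H\|_p=1$, and that $\bar\alpha=\alpha_X(t;a,\infty)>0$. Put
\[
k=\lfloor\bar\alpha^{-1/(2p-1)}\rfloor,\qquad u_0=k^{1-2p},
\]
so that $\bar\alpha\le u_0\le C\bar\alpha$. Cut each cell of $j$ into $k$ slabs of equal volume. Then $G$ is a sum of at most $k^2$ terms $G'$. Each is measurable with respect to a set $D\subset D_j$ with $|D|\le2s^d/k$, and satisfies $|G'|\le P:=N(D)\{N(D)-1\}/2$.

\emph{Independent copies.} Evaluate $(G',H)$ on the $k$ translates $X-iz$, $i=0,\ldots,k-1$, and let $\|z\|\to\infty$. By Lemma~\ref{lem:tail} and reverse martingale convergence, the first of these $k$ vectors becomes independent of the others. By stationarity and induction, they converge jointly in law to independent copies $(G_i,H_i)$ of $(G',H)$.

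For large $\|z\|$, the translates of $G'$ depend on a set of volume at most $2s^d\le a$, and the translates of $H$ depend on a set at distance at least $t$ from it. Continuous $[0,1]$-valued functions of the two sums thus have covariance at most $\bar\alpha$ in modulus. This passes to the limit, and then to indicator functions by approximation. So $\tilde G=\sum_iG_i$ and $\tilde H=\sum_iH_i$ have mixing coefficient at most $u_0$, while
\[
\cov(\tilde G,\tilde H)=k\cov(G',H).
\]

\emph{Tails of the sums.} For $k$ independent copies $U_i$ of $U\ge0$ and $q\ge1$, the inequality of \citet{Ro70} states that $\|\sum_iU_i\|_q\le C_q\{kEU+(kEU^q)^{1/q}\}$. Split $U$ at a height $\lambda$. Apply the inequality with exponent $q$ to the lower part and with exponent $p$ to the upper part $U^+=U\I(U>\lambda)$. Markov's inequality then gives
\[
Q_{\sum U_i}(u)\le C_q\Big[(kEU+\lambda)u^{-1/q}+\big\{kEU^++(kE(U^+)^p)^{1/p}\big\}u^{-1/p}\Big].
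\]
For $U=|H|$ take $\lambda=k^2$. Then $kEU\le k$ and $kEU^+\le k\lambda^{1-p}\le1$, and $k^{1/p}=k^2u_0^{1/p}$.

For $U=|G'|$ take $\lambda=2p^2$. Then $kEU\le kEP\le C/k$. If $U>\lambda$, then $N(D)>2p$, so $P^p$ is at most a constant times the falling factorial of $N(D)$ of order $2p$. Hence $EU^+\le E(U^+)^p\le C|D|^{2p}\le Cu_0/k$. In summary,
\[
Q_{\tilde G}(u)+k^{-2}Q_{\tilde H}(u)\le C_q\{u^{-1/q}+(u_0/u)^{1/p}\}.
\]

For $q>2$, \eqref{eq:rio} now yields $k|\cov(G',H)|\le C_qk^2u_0^{1-2/q}$. Summing over the terms $G'$ gives
\[
|\cov(G,H)|\le C_qk^3u_0^{1-2/q}=C_qu_0^{(2p-4)/(2p-1)-2/q}.
\]
Take $q=2/\delta$.
\end{proof}

\section{Dependence between sites and blocks}

Let $f,f'$ be bounded weights. For a site $j$ and a block $J$, let $c(j,J)$ be the supremum of $|\cov(G,H)|$ over the following complex variables:
\begin{itemize}
\item $G=\sum_{\sigma\in j}\psi(\sigma)$, with $\psi$ non-random and $|\psi(\sigma)|\le|f(\sigma)|$;
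\item $H$ with $|H|\le Y_J(f')$, measurable with respect to a bounded set at distance at least $\D(j,J)$ from $D_j$.
\end{itemize}
With $J$ running over $m$-blocks, define
\begin{align*}
\Phi(f,f';m)&=V^{-1}\sum_j\ \sum_{J\text{ far from }j}c(j,J),\\
\Psi(f,f';m)&=\Phi(f,f';m)+m^d\|f\|_1\|f'\|_1.
\end{align*}
We split a weight into \emph{levels} $f_{[0]}=f\I(|f|<2)$ and $f_{[l]}=f\I(2^l\le|f|<2^{l+1})$, $l\ge1$. The point of the next lemma is that each pair of levels gets its own block size.

\begin{lemma}\label{lem:blocks}
Assume A1, A2, and M1 or M2. There are constants $\kappa\in(0,1)$ and $\delta>0$, and a bounded function $\Delta(m)\to0$, such that:
\begin{itemize}
\item[(i)] $\Phi(f,f';m)\le C\Delta(m)\|f\|_\infty\|f'\|_\infty$;
\item[(ii)] if $\|f\|_2\le1$, $l\le l'$ and $m_{ll'}=2^{\kappa(l+l')/d}$, then $\Psi(f_{[l]},f_{[l']};m_{ll'})\le C2^{-\delta l'}$.
\end{itemize}
\end{lemma}

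\begin{proof}
We first show that
\begin{equation}\label{eq:Phi}
\Phi(f,f';m)\le C\Delta(m)\|f\|_*\big(\|f'\|_1+m^{-d(1-1/p)}\|f'\|_p\big),
\end{equation}
where $\|f\|_*=\|f\|_p$ under M1 and $\|f\|_*=\|f\|_\infty$ under M2. By \eqref{eq:mom}, $m^{-d}\|Y_J(f')\|_p$ is at most $C$ times the last factor.

Under M2, Lemma~\ref{lem:cov} gives $c(j,J)\le C\|f\|_\infty\|Y_J(f')\|_p\D(j,J)^{-d(1+\delta_0)}$ for some $\delta_0>0$, because $(d+\varepsilon)(2p-4)>d(2p-1)$. Summing over far blocks proves \eqref{eq:Phi} with $\Delta(m)=m^{-d\delta_0}$.

Under M1, let $\omega(u)^{1/d}$ be the number of integers $i\ge0$ with $\alpha(i)>u$. Then $\int_0^1\omega^{p/(p-2)}<\infty$. Put
\[
\Delta(m)=\Big\{\int_0^{\alpha(m)}\omega(u)^{p/(p-2)}\dd u\Big\}^{1-2/p}.
\]
Let $Q_j$ and $Q_J$ be the quantile functions of $Y_j(f)$ and $Y_J(f')$. Let $\Omega$ be the set of $(j,J,u)$ with $J$ far from $j$ and $0<u<\alpha\{\D(j,J)\}$, equipped with counting measure times Lebesgue measure. By \eqref{eq:rio}, $V\Phi\le C\int_\Omega Q_jQ_J$. On $\Omega$ we have $u<\alpha(m)$ and $m^d\le\D(j,J)^d<\omega(u)$. The counts of sites and blocks therefore give
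\begin{gather*}
\int_\Omega\frac{Q_j^p}{\omega}\le\frac{CV}{m^d}\max_j\|Y_j(f)\|_p^p,\qquad
\int_\Omega\frac{Q_J^p}{\omega}\le\frac{CV}{m^d}\max_J\|Y_J(f')\|_p^p,\\
\int_\Omega\omega^{2/(p-2)}\le\frac{CV}{m^d}\Delta(m)^{p/(p-2)}.
\end{gather*}
H\"older's inequality with exponents $p$, $p$ and $p/(p-2)$ proves \eqref{eq:Phi}, since $\|Y_j(f)\|_p\le C\|f\|_p$.

Part (i) follows at once. For (ii), put $T=2^l$ and $T'=2^{l'}$. We have $\|f_{[l]}\|_1\le C/T$, $\|f_{[l]}\|_p\le CT^{1-2/p}$ and $\|f_{[l]}\|_\infty\le2T$, and likewise for $l'$. The second term of $\Psi$ is thus at most $C(TT')^{\kappa-1}$. Under M1 take $\kappa=1-1/p$. Then \eqref{eq:Phi} gives
\[
\Phi\le C\{T'^{-2/p}+(TT')^{-1/p^2}\}.
\]
Under M2 use $TT'^{1-2/p}\le(TT')^{1-1/p}$ to get $\Phi\le C(TT')^{1-\kappa-\kappa\delta_0}$, and take $1/(1+\delta_0)<\kappa<1$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:clt}}\label{sec:proofmain}

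For fixed $n$, the map $f\mapsto Z(f)$ is continuous from $L^2$ to $L^2$ by \eqref{eq:mom}. The integrals with respect to $\Pi_n$ converge under truncation of $f$, by dominated convergence. It is therefore enough to prove bounds for weights with finitely many levels, uniformly in the number of levels. We assume $\|f\|_2\le1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\xi'$ be the summands for a second weight $f'$, and define the symmetric bilinear form
\[
\Gamma(f,f')=\cov\{Z(f),Z(f')\}-E\sum_\sigma\xi(\sigma)\xi'(\sigma).
\]
Write the covariance as $\sum_j\sum_J\cov\{Z_j(f),Z_J(f')\}$. The far blocks contribute at most $C\Phi(f,f';m)$. Once the diagonal is subtracted, the near blocks contribute at most $Cm^d\|f\|_1\|f'\|_1$, by \eqref{eq:near} and by \eqref{eq:mom} with $q=1$. So $|\Gamma(f,f')|\le C\Psi(f,f';m)$ for all $m\ge1$, and Lemma~\ref{lem:blocks} gives
\begin{equation}\label{eq:Gamma}
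\tau_n^2(f)-v_n(f)=\sum_{l,l'}\Gamma(f_{[l]},f_{[l']}),\qquad|\Gamma(f_{[l]},f_{[l']})|\le C2^{-\delta\max(l,l')}.
\end{equation}
Since $v_n(f)\le C$, the first claim follows.

For every $m$, the term with index $(l,l')$ is also at most $C\{m^d\|f\|_1^2+2^{l+l'}\Delta(m)\}$. It therefore tends to zero along any sequence with $\|f\|_1\to0$. Dominated convergence in \eqref{eq:Gamma} proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Fix $t>0$; constants may now depend on $t$. Superscripts such as $[l]$, $[>l]$ and $[\le L]$ restrict $Z$, $\xi$ and $\Pi_n$ to the indicated levels. A bar denotes centring.

\emph{Step 1: decoupling.} Let $U=\sum_kt_kZ(f'_k)$ be a finite sum with $|t_k|\le t$, and choose a block size $m_k$ for each bounded weight $f'_k$. Define the \emph{far part} $U_j$ as the sum of the terms $t_kZ_J(f'_k)$ over all $k$ and all $m_k$-blocks $J$ far from $j$. If $G_j=\sum_{\sigma\in j}\psi(\sigma)$ with non-random $\psi$ and $|\psi|\le CV^{-1/2}|f_{[l]}|$, then
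\begin{equation}\label{eq:decouple}
\sum_j|\cov(G_j,\ee^{\ii U_j})|\le C\sum_k\Phi(f_{[l]},f'_k;m_k).
\end{equation}
To see this, add the terms of $U_j$ one at a time, in order of decreasing $\D(j,J)$. When $t_kZ_J(f'_k)$ is added, the exponential changes by at most $CV^{-1/2}Y_J(f'_k)$ in modulus. The change depends only on points at distance at least $\D(j,J)$ from $D_j$. Its covariance with $G_j$ is thus at most $CV^{-1}c(j,J)$, and summation gives \eqref{eq:decouple}.

\emph{Step 2: high levels.} Fix $l$. For $0\le y\le t$ put $U=yZ^{[l]}+tZ^{[>l]}$ and $\chi(y)=E\ee^{\ii U}$. Then $\chi'(y)=\ii\sum_jE(Z_j^{[l]}\ee^{\ii U})$. Form $U_j$ with block size $m_{ll'}$ at level $l'\ge l$, and put
\[
G_j=\sum_{\sigma\in j}\xi^{[l]}(\sigma)\exp\{\ii y\xi^{[l]}(\sigma)\}.
\]
For a pair $\sigma\in j$ of level $l$, the difference $U-U_j-y\xi(\sigma)$ is a sum over pairs $\sigma'\ne\sigma$ in blocks near $j$. Lemma~\ref{lem:mom} therefore gives
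\begin{multline*}
\sum_j\Big\{\big|E(Z_j^{[l]}\ee^{\ii U})-E(G_j\ee^{\ii U_j})\big|+|EG_j|\,\big|E\ee^{\ii U_j}-\chi(y)\big|\Big\}\\
\le C\sum_{l'\ge l}m_{ll'}^d\|f_{[l]}\|_1\|f_{[l']}\|_1.
\end{multline*}
Put $A_l(y)=\int(\ee^{\ii yx}-1)\Pi_n^{[l]}(\dd x)$, so that $A_l'(y)=\ii\sum_jEG_j$. With \eqref{eq:decouple} and Lemma~\ref{lem:blocks}(ii) we obtain $|\chi'-A_l'\chi|\le C2^{-\delta l}$. Since $-t^2v_n(f)/2\le\operatorname{Re}A_l(y)\le0$, integrating the derivative of $\chi\ee^{-A_l}$ gives
\[
\big|E\exp(\ii tZ^{[\ge l]})-\ee^{A_l(t)}E\exp(\ii tZ^{[>l]})\big|\le C2^{-\delta l}.
\]
Iterate over $l>L$, using $|\ee^{A_l(t)}|\le1$. For every $L\ge0$ this yields
\begin{equation}\label{eq:high}
\Big|E\exp(\ii tZ^{[>L]})-\exp\int(\ee^{\ii tx}-1)\Pi_n^{[>L]}(\dd x)\Big|\le C2^{-\delta L}.
\end{equation}

\emph{Step 3: low levels.} Fix $L$ and $M\ge1$. In this step $o(1)$ refers to $n\to\infty$, uniformly in $f$ and $y$. Now put $U=y\bar Z^{[\le L]}+tZ^{[>L]}$ and $\chi(y)=E\ee^{\ii U}$, so that
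\[
\chi'(y)=\ii\sum_{l\le L}\sum_jE(\bar Z_j^{[l]}\ee^{\ii U}).
\]
For a given $l\le L$, use block size $M$ for $f_{[\le L]}$ and block size $m_{ll'}$ for each level $l'>L$. Then $U=U_j+y\zeta_j+t\eta_j$. Here $\zeta_j$ is the sum of $\bar Z_J^{[\le L]}$ over the $M$-blocks near $j$, $\eta_j$ is the uncentred near part of the high levels, and $U_j$ is the far part plus a constant. We have
\[
|\ee^{\ii U}-\ee^{\ii U_j}-\ii y\zeta_j\ee^{\ii U}|\le t^2\zeta_j^2/2+t|\eta_j|.
\]
By \eqref{eq:decouple} and Lemmas~\ref{lem:mom} and~\ref{lem:blocks},
\begin{gather*}
\sum_j|E(\bar Z_j^{[l]}\ee^{\ii U_j})|\le C_L\Delta(M)+C2^{-\delta L},\\
\sum_jE|\bar Z_j^{[l]}\eta_j|\le C2^{-\delta L},\qquad\sum_jE(|\bar Z_j^{[l]}|\zeta_j^2)\le C_{L,M}V^{-1/2}.
\end{gather*}
The second bound uses that pairs of different levels are distinct, and the third uses $p\ge3$. Put $\epsilon_{L,M}=(L+1)2^{-\delta L}+C_L\Delta(M)$, with $C_L$ large enough. Summing over $l\le L$ gives
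\begin{equation}\label{eq:ode}
\chi'(y)=-y\sum_jE(\bar Z_j^{[\le L]}\zeta_j\ee^{\ii U})+O(\epsilon_{L,M})+o(1).
\end{equation}

The sum in \eqref{eq:ode} consists of at most $C_MV$ terms $V^{-1}E(P\ee^{\ii U})$, where $P=V\bar Z_j^{[\le L]}\bar Z_{j'}^{[\le L]}$. Each $P$ depends on at most four cells and has $\|P\|_{p/2}\le C_L$. Obtain $U'$ from $U$ by deleting the pairs at sites within distance $V^{1/(4d)}$ of $D_j\cup D_{j'}$. Then $E|U-U'|\le CV^{-1/4}$ by \eqref{eq:mom}. Apply \eqref{eq:rio} to $P$ and $\ee^{\ii U'}$, and H\"older's inequality to $P$ and $\ee^{\ii U}-\ee^{\ii U'}$. This gives
\[
|\cov(P,\ee^{\ii U})|\le C_L\big\{\alpha(V^{1/(4d)})+V^{-1/4}\big\}^{1-2/p}=o(1).
\]
Moreover, by Lemma~\ref{lem:blocks}(i), $\sum_jE(\bar Z_j^{[\le L]}\zeta_j)$ differs from $\tau_n^2(f_{[\le L]})$ by at most $C_L\Delta(M)$. So \eqref{eq:ode} becomes $\chi'(y)=-y\tau_n^2(f_{[\le L]})\chi(y)+O(\epsilon_{L,M})+o(1)$. Solving this equation, and using \eqref{eq:high} for $\chi(0)$, we find
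\begin{equation}\label{eq:final}
E\ee^{\ii t\bar Z}=\exp\Big\{-\frac{t^2}2\tau_n^2(f_{[\le L]})+\int(\ee^{\ii tx}-1-\ii tx)\Pi_n^{[>L]}(\dd x)\Big\}+O(\epsilon_{L,M})+o(1).
\end{equation}

\emph{Step 4: conclusion.} The exponent in the theorem and the exponent in \eqref{eq:final} are both bounded. Their difference is
\[
-\frac{t^2}2\sum_{\max(l,l')>L}\Gamma(f_{[l]},f_{[l']})+\int\Big(\ee^{\ii tx}-1-\ii tx+\frac{t^2x^2}2\Big)\Pi_n^{[\le L]}(\dd x).
\]
The first term is $O\{(L+1)2^{-\delta L}\}$ by \eqref{eq:Gamma}. The second is $O(2^LV^{-1/2})$, because $|x|\le C2^LV^{-1/2}$ on the support of $\Pi_n^{[\le L]}$. Let $n\to\infty$, then $M\to\infty$, and finally $L\to\infty$. Negative $t$ follow by conjugation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Rescale so that $\tau_n=1$. By L1 the norms $\|f_n\|_2$ are then bounded. By Theorem~\ref{thm:main}(b), the characteristic function of the left side of \eqref{eq:clt} is $\exp\{-t^2/2+I_n(t)\}+o(1)$, where $I_n(t)$ is the integral in that theorem.

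For pairs in $W_n$, $|\xi|$ lies between two constant multiples of $V^{-1/2}|f_n|$. Hence L2 is equivalent to
\[
\int_{|x|>\epsilon}x^2\Pi_n(\dd x)\to0\quad\text{for all }\epsilon>0.
\]
This implies $I_n(t)\to0$, since the integrand of $I_n(t)$ is $O\{\min(x^2,|x|^3)\}$ and $v_n(f_n)$ is bounded. Conversely, \eqref{eq:clt} implies $\operatorname{Re}I_n(1)\to0$. The function $\cos x-1+x^2/2$ is non-negative, and it is at least $c_\epsilon x^2$ for $|x|>\epsilon$, with $c_\epsilon>0$. So L2 follows.

Now assume L2 and $\|f_n\|_1\to0$. Then $E\hat v_n=v_n(f_n)\to1$ by Theorem~\ref{thm:main}(a). By L2, the pairs with $|f_n|>\epsilon V^{1/2}$ contribute $o(1)$ to this mean. The rest of $\hat v_n$ is a sum of the form \eqref{eq:general}, with coefficient $c_n^2$ and weight $V^{-1/2}f_n^2\I(|f_n|\le\epsilon V^{1/2})$. This weight has $L^2$ norm at most $C\epsilon$, so the sum has variance at most $C\epsilon^2$. Hence $\hat v_n\to1$ in probability.

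Finally, replacing $\rho$ by $\hat\rho_n$ multiplies each $\xi(\sigma)$ by $1+O_P(V^{-1/2})$, uniformly in $\sigma$. This multiplies $\hat v_n$ by $1+o_P(1)$. It changes $Z(f_n)$ by $O_P(V^{-1/2})\sum_\sigma|\xi(\sigma)|=O_P(\|f_n\|_1)=o_P(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:proofsharp}

\emph{Construction.} Take $q_j,\lambda_j\ge0$, $j\ge1$, with $\sum_jq_j(1+\lambda_j^{2p})<\infty$. Independently for each $j$, place balls of radius $2^j$ at the points of a stationary Poisson process, with intensity such that the number $M_j(u)$ of balls covering $u$ has mean $q_j$. Let $X$ be the Cox process driven by
\[
\Lambda(u)=1+\sum_j\lambda_jM_j(u).
\]
The $k$th cumulant of $\Lambda(u)-1$ is $\sum_j\lambda_j^kq_j$, which is finite for $k\le2p$. Since $\rho^{(k)}\le E\Lambda(0)^k$, conditions A1 and A2 hold.

\emph{Mixing.} View $X$ as a unit rate Poisson process together with independent Poisson processes of rate $\lambda_j$ in the balls. Let $X'$ omit the points that come from balls of diameter at least $m$. If $\D(B_1,B_2)\ge m$, no smaller ball meets both sets, so $X'\cap B_1$ is independent of $X\cap B_2$. The mixing coefficient between the two sets is therefore at most $2\pr(X\cap B_1\ne X'\cap B_1)$. Bound this probability by the expected number of large balls meeting $B_1$, or by the expected number of their points in $B_1$. This gives
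\begin{equation}\label{eq:coxmix}
\alpha(m)\le C\sum_{j:\,2^{j+1}\ge m}q_j,\qquad\alpha_X(m;a,\infty)\le2a\sum_{j:\,2^{j+1}\ge m}\lambda_jq_j.
\end{equation}

\emph{Variance.} We have $\tau_n^2(f)\ge\var F$, where
\[
F=E\{Z(f)\mid\Lambda\}=\frac12\iint\xi(\{u,v\})\Lambda(u)\Lambda(v)\dd u\dd v.
\]
For a square integrable function of a Poisson process, the variance is at least the integral, against the intensity measure, of the squared mean effect of adding one point. This is the first term of the Fock space expansion \citep{LP11}.

Let $2^j\le c_0n$ for a small constant $c_0$, and add a ball $B$ of radius $2^j$ whose $(\rmin+R)$-neighbourhood lies in $W_n$. The possible centres fill a fixed fraction of $W_n$. On the annulus, both $|B\cap(B-h)|/|B|$ and $1/e_n(h)$ equal $1+O(2^{-j})$. So the mean effect on $F$ is
\[
\frac{|B|(\lambda_j^2+2\rho\lambda_j)}{\sad\rho^2V^{1/2}}\Big\{\int f+O(2^{-j}\|f\|_1)\Big\}.
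\]
The centres have intensity $q_j/|B|$. Hence, with $\epsilon_j=\lambda_j^{2p}q_j$,
\begin{equation}\label{eq:coxvar}
\tau_n^2(f)\ge\frac{c}{\rho^4}\Big(\int f\Big)^2\sum_j2^{jd}q_j^{1-2/p}\epsilon_j^{2/p},
\end{equation}
where the sum is over $j$ with $C\|f\|_1/|\int f|\le2^j\le c_0n$. The constants do not depend on the $q_j$ and $\lambda_j$.

\emph{Part (a).} Take $q_j=\alpha_0(2^{j+1})-\alpha_0(2^{j+2})$. Then $\alpha(m)\le C\alpha_0(m)$ by \eqref{eq:coxmix}. The divergence assumption gives $\sum_j2^{j\gamma}q_j=\infty$. This says that the sequence $2^{jd}q_j^{1-2/p}$ is not in $\ell^{p/(p-2)}$. By the converse of H\"older's inequality, there are summable $\epsilon_j\ge0$ for which the full series in \eqref{eq:coxvar} diverges. Put $\lambda_j=(\epsilon_j/q_j)^{1/(2p)}$ when $q_j>0$, and $\lambda_j=0$ otherwise. Then $\tau_n^2(f)\to\infty$.

\emph{Part (b).} We choose integers $j_k>2j_{k-1}$ recursively, starting from $j_0=0$. Group $k$ consists of the indices $j_k<j\le2j_k$. For these put
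\[
q_j=2^{-j\gamma},\qquad\epsilon_j=1/(k^2j_k),\qquad\lambda_j=(\epsilon_j/q_j)^{1/(2p)}.
\]
For all other $j$ put $q_j=\lambda_j=0$. Then $\sum_j\epsilon_j<2$, and $1\le\rho\le C$ for every choice of the $j_k$. We have $\lambda_jq_j\le q_j^{1-1/(2p)}$ and $\gamma\{1-1/(2p)\}=d+3d/(2p-4)$. So \eqref{eq:coxmix} gives both mixing rates.

Let $X^{(k)}$ consist of the unit rate process and the points from the groups before $k$. Let $Z^{(k)}$ be the sum of $\xi(\sigma)$ over its pairs. This process has a finite range of dependence and counts with all moments. Hence $\var Z^{(k)}\le A_k\|f\|_\infty^2$ for all $n$, where $A_k$ depends on $j_1,\ldots,j_{k-1}$ but not on later choices. Choose $j_k$ so that $j_k^{1-2/p}\ge k^8(1+A_k)$. Put $n_k=\lceil2^{2j_k}/c_0\rceil$, and let $\ell_n=k$ for $n_k\le n<n_{k+1}$.

Let $f_n$ be as in the theorem, with $n_k\le n<n_{k+1}$ and $k$ large. Then $\|f_n\|_1/|\int f_n|\le Ck^2$, so the sum in \eqref{eq:coxvar} includes all of group $k$. There $2^{jd}q_j^{1-2/p}=1$, and so
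\[
\tau_n^2\ge ck^{-2}j_k(k^2j_k)^{-2/p}\ge ck^4(1+A_k).
\]
Since $\|f_n\|_\infty\le k$, this proves L1, L2 and $\tau_n\to\infty$. It also shows that $\var Z^{(k)}/\tau_n^2\to0$.

Finally, the expected number of balls from groups $k,k+1,\ldots$ that meet $W_{n_k}$ is at most
\[
C\sum_{j>j_k}2^{-j\gamma}(1+2^{2j_k-j})^d\le C2^{-j_k(\gamma-d)}\to0.
\]
For $n=n_k$ we therefore have $Z(f_n)=Z^{(k)}$ with probability tending to one. Along this subsequence the left side of \eqref{eq:clt} differs from a non-random sequence by $o_P(1)$, so it cannot converge to $N(0,1)$. \qed

\end{document}
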